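\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{{\bf i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\ch}{\mathsf c}
\newcommand{\mo}{\mathsf p}
\newcommand{\en}{\mathsf e}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{KAM tori of the derivative nonlinear Schr\"odinger equation:
stability without loss of derivatives, and the order of the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
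We consider the derivative nonlinear Schr\"odinger equation on the circle with a convolution potential. For most potentials, a solution that starts $\delta$-close to a KAM torus in $H^p$ stays $O(\delta)$-close to it in $H^p$ for $|t|\le\delta^{-\M}$, whenever $p>3/2$ and $\M<p+1/2$. The linear dependence on $p$ is optimal: for one-dimensional tori, large $p$ and almost every potential, stability fails before time $\delta^{-Cp}$, with $C$ an absolute constant.
\end{abstract}

{\bf Keywords.} KAM tori; long time stability; instability; normal form; reversible system.

\section{Introduction and main results}

Three classical facts describe a nearly integrable Hamiltonian $H_0(I)+\varepsilon R(\theta,I)$ with finitely many degrees of freedom. Most invariant tori survive the perturbation \cite{Kol}. If $H_0$ is steep, all actions are almost constant for a very long time \cite{Neh}. On longer time scales the actions may drift \cite{Arn}. We study the counterparts of these facts for the derivative nonlinear Schr\"odinger equation (DNLS)
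\begin{equation}\label{dnls}
\ii u_t+u_{xx}-\Xi*u+\ii\epsilon(|u|^2u)_x=0,\qquad x\in\mathbb T=\mathbb R/2\pi\Z .
\end{equation}
Here $u=\sum u_je^{\ii jx}$, $(\Xi*u)_j=\xi_ju_j$, $\xi_0=0$, and $\xi$ belongs to
$$\Pi=\{(\xi_j)_{j\ne0}:\ \xi_j\in[1,2]/|j|\}.$$
We denote by $\Meas$ the product of the normalized Lebesgue measures on $\Pi$. We put $\jp j=\max(1,|j|)$ and $\|u\|_p^2=\sum\jp j^{2p}|u_j|^2$, and write $d_p$ for the corresponding distance in $H^p$.

{\bf KAM theory for PDEs.} For bounded nonlinearities, finite dimensional tori were constructed in \cite{K,W,P}. A derivative in the nonlinearity is critical for the Schr\"odinger equation. This case was treated by Liu and Yuan \cite{LY11,LY14} through homological equations with large variable coefficients. Full dimensional tori for a related equation were recently found in \cite{WY}.

{\bf Instability for PDEs.} Transfer of energy to high modes is known for the cubic equation on $\mathbb T^2$ \cite{CK} and for some resonant equations on the circle \cite{Giu}. In \cite{YL}, nonlocal equations are constructed which show that certain stability times near the origin are sharp within a class of equations.

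{\bf Long time stability for PDEs.} Polynomial stability times near the origin go back to \cite{Bou,BG}; see \cite{YZ} for derivative nonlinearities. For bounded nonlinearities, an exponent linear in $p$ is obtained near the origin in \cite{BMP}. Plane waves are treated in \cite{FGL}, and KAM tori in \cite{CLY}, where the time $\delta^{-\M}$ requires $p\gtrsim\M^4$.

The closest earlier work is that of Hu, Xue and Yuan \cite{HXY} on \eqref{dnls}. Their theorem states that, for most $\xi$, a solution which is initially $\delta$-close to a KAM torus in $H^p$ remains $2\delta$-close to it in $H^{p/2}$ for $|t|\le\delta^{-\M/4}$. It requires $\M\le C(\epsilon)$ and $p\ge8C_0(\M+7)^4+1$, and the set of parameters is chosen after $\delta$. Table \ref{tab} compares it with the results below.

\begin{table}[ht]
\caption{Stability of KAM tori of \eqref{dnls} for $|t|\le\delta^{-\M}$}\label{tab}
\centering\small
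\begin{tabular}{|l||c|c|}\hline
 & \cite{HXY} & this paper\\ \hline
norms & $H^p\to H^{p/2}$ & $H^p\to H^p$\\ \hline
regularity & $p\ge8C_0(4\M+7)^4+1$ & $p>\max(3/2,\M-1/2)$\\ \hline
$\M$ at fixed $\epsilon$ & bounded & arbitrary\\ \hline
parameter set & depends on $\M,\delta$ & one set for all $p,\M,\delta$\\ \hline
upper bound on $\M$ & none & $C_*p$ (for $n=1$)\\ \hline
\end{tabular}
\end{table}

Fix $n\ge1$, a set $J_n=\{j_1,\dots,j_n\}\subset\Z\setminus\{0\}$ and amplitudes $\zeta_1,\dots,\zeta_n>0$. Below, $\epsilon_0$ and $C$ depend only on these data, and $C_p$ depends also on $p$.

\begin{The}\label{main}
For $0<\epsilon<\epsilon_0$ there is a set $\Pi_\epsilon\subset\Pi$ with $\Meas\Pi_\epsilon\ge1-C\epsilon^{1/20}$ and the following properties. For $\xi\in\Pi_\epsilon$, equation \eqref{dnls} has an analytic, linearly stable, $n$-dimensional KAM torus $\mathcal T_\xi$, which is $O(\epsilon^{1/2})$-close to $\{\sum_i\zeta_ie^{\ii(j_ix-\theta_i)}:\theta\in\mathbb T^n\}$. For every $p>3/2$ and $0<\M<p+1/2$ there is $\delta_0=\delta_0(\xi,\epsilon,p,\M)>0$ such that, if $d_p(u(0),\mathcal T_\xi)\le\delta<\delta_0$, then the solution exists and satisfies
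$$d_p(u(t),\mathcal T_\xi)\le(1+C_p\epsilon^{1/2})\,\delta\qquad\text{for all }|t|\le\delta^{-\M}.$$
\end{The}

For $n=1$ the torus is the circle of plane waves $\mathcal T=\{\zeta_1e^{\ii(j_1x-\theta)}\}$.

\begin{The}\label{inst}
There are absolute constants $p_0$ and $C_*$ with the following property. Let $n=1$, $0<\epsilon<\epsilon_0$ and $p\ge p_0$. For almost every $\xi\in\Pi$ there are arbitrarily small $\delta>0$ and solutions of \eqref{dnls} such that
$$d_p(u(0),\mathcal T)<\delta,\qquad d_p(u(t),\mathcal T)>\tfrac12\left(\tfrac32\right)^p\delta\quad\text{for some }0<t<\delta^{-C_*p}.$$
\end{The}

\begin{Rem}
If $\epsilon\le C_p^{-2}$, the bound in Theorem \ref{main} is at most $2\delta$. Let $\M^*(p)$ be the supremum of the $\M$ for which the bound $2\delta$ holds in $H^p$ up to time $\delta^{-\M}$, for all small $\delta$. For $n=1$, $p\ge p_0$, such $\epsilon$ and almost every $\xi\in\Pi_\epsilon$, the two theorems give
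$$p+\tfrac12\le\M^*(p)\le C_*p .$$
In particular, stability for all polynomial times in one fixed space $H^p$, $p\ge p_0$, is false. We do not determine the best constant $C_*$, and we prove the upper bound only for $n=1$.
\end{Rem}

The proofs consist of four steps. No result of \cite{HXY} is used.

{\bf Step 1}: We combine the gauge transformation of \cite{HO,Her} with a cubic substitution in the manner of \cite{Sha}. This turns \eqref{dnls} into an equation with a bounded nonlinearity. The symplectic form is lost, but reversibility is kept, and it can replace the Hamiltonian structure in normal forms, as in \cite{FG}. The KAM scheme of \cite{P} then applies with constant coefficients. See Sections \ref{s2} and \ref{s3}.

{\bf Step 2}: We remove only the monomials whose divisor exceeds a threshold $\eta$, slightly larger than $\delta$; compare \cite{BeG}. All transformations are built in one Wiener space. Their tame estimates in $H^p$, in the sense of \cite{BG}, follow from translation invariance; compare \cite{BMP}.

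{\bf Step 3}: We show that a divisor is at least $\mathsf P^{-1-\kappa}$, for any $\kappa>0$, where $\mathsf P$ is the product of the normal indices other than the two largest. A monomial left over in Step 2 therefore has $\mathsf P$ at least about $\delta^{-1}$, and gains about $\delta^{p-3/2}$ in $H^p$. See Section \ref{s4}.

{\bf Step 4}: For Theorem \ref{inst} we tune a resonance which moves mass from modes near $2N'$ to modes near $3N'$, with $N'$ large. Tuning it is not enough, because the quartic part of the Hamiltonian is concave in the high actions and detunes the resonance at once. We cancel this twist with a second, slightly detuned resonance. The solution then drifts along a channel of the kind used in \cite{BK,Giu}. Actions serve as tuning parameters, as in \cite{Fay}. See Section \ref{s5}.

\section{KAM theorem}\label{s2}

\subsection{Preliminary}

\subsubsection{Semilinear formulation of DNLS}

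Let $\mathcal W$ be the Banach algebra with norm $\|u\|=\sum\jp j|u_j|$. It contains $H^p$ for $p>3/2$. When we speak of analytic maps, $u$ and $\bar u$ are independent variables. Consider the rotations $u_j\mapsto e^{\ii(\alpha+\beta j)}u_j$ and the involution $u_j\leftrightarrow\bar u_j$. A real analytic map is \emph{admissible} if it commutes with all of them. A real analytic vector field is \emph{admissible} if the rotations preserve it and the involution changes its sign. Admissibility is preserved by compositions, inverses and pull-backs.

Write $[f]$ for the mean in $x$, and $\lambda_j=j^2+\xi_j$. The mass $\mu=[|u|^2]$ is conserved. Replacing $u(t,x)$ by $u(t,x+2\epsilon\mu t)$ turns \eqref{dnls} into
\begin{equation}\label{mov}
\ii\dot u_j=(\lambda_j-2\epsilon\mu j)u_j+\epsilon j(|u|^2u)_j .
\end{equation}
Our tori are invariant under translations, so it suffices to study \eqref{mov}.

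\begin{Pro}\label{gauge}
Fix a ball of $\mathcal W$ centred at $0$, and let $\epsilon$ be small. There is an admissible map $\Gamma$, independent of $\xi$, with $\Gamma^{\pm1}-\mathrm{id}=O(\epsilon)$ on the ball, such that $q=\Gamma(u)$ transforms \eqref{mov} into
\begin{equation}\label{semi}
\dot q_j=-\ii\lambda_jq_j+\epsilon F_j(q;\xi).
\end{equation}
The field $F$ is admissible, maps the ball boundedly into $\mathcal W$, and is a bounded affine function of $\xi\in\ell^\infty$. The map $\Gamma$ fixes every plane wave.
\end{Pro}

\begin{proof}
Let $\partial_x^{-1}$ be the multiplier $1/(\ii j)$, equal to zero on constants. Put $G=\epsilon\partial_x^{-1}|u|^2$ and $v=e^{\ii G}u$. For a solution of \eqref{dnls},
$$\partial_t|u|^2=-\partial_x\big(2\im(\bar uu_x)+\tfrac32\epsilon|u|^4\big)+2\im(\bar u\,\Xi*u).$$
Using this to compute $G_t$, and putting $f=2G_x|v|^2-\frac32\epsilon|v|^4$, we find
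\begin{gather*}
\ii v_t+v_{xx}+2\ii\epsilon\mu v_x-\ii\epsilon v^2\bar v_x+Vv=e^{\ii G}\,\Xi*(e^{-\ii G}v),\\
V=\epsilon\mu G_x+2\epsilon[\im(\bar vv_x)]+\epsilon(f-[f])+2\epsilon\partial_x^{-1}\im(\bar u\,\Xi*u).
\end{gather*}
The moving frame removes the term $2\ii\epsilon\mu v_x$. Since $\mathcal W$ is an algebra, we are left with
$$\ii\dot v_j=\lambda_jv_j+\epsilon\sum_{a-b+c=j}b\,v_a\bar v_bv_c+O(\epsilon),$$
where $O(\epsilon)$ is a bounded analytic map into $\mathcal W$, affine in $\xi$.

The terms with $|b|\le2(|a|+|c|)$ satisfy $\jp j|b|\le6\jp a\jp b\jp c$, so their sum is bounded on $\mathcal W$. To remove the others, put $q=v+\epsilon Q(v)$, where
$$Q_j(v)=\sum_{\substack{a-b+c=j\\|b|>2(|a|+|c|)}}\frac{b}{2(b-a)(b-c)}\,v_a\bar v_bv_c .$$
They cancel because $a^2-b^2+c^2-j^2=-2(b-a)(b-c)$. The coefficients of $Q$ are at most $4/\jp j$, so $Q$ is trilinear from $\ell^1$ to $\mathcal W$. The new terms are $\epsilon DQ(v)$ applied to $\dot v+\ii(j^2v_j)_j$, which is bounded in $\ell^1$. Hence they are $O(\epsilon)$ in $\mathcal W$. Both substitutions are admissible, are close to the identity, and fix plane waves.
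\end{proof}

We apply this on a ball much larger than the torus. By Lemma \ref{tame}, $\Gamma^{\pm1}$ and $F$ are Lipschitz on bounded subsets of $H^p$ near the torus. Thus \eqref{semi} is locally well posed in $H^p$, with continuous dependence on $\xi$. For $p>3/2$ the above computation holds in $H^{p-2}$ for every $H^p$ solution, so the same is true of \eqref{mov}. Later computations with unbounded linear fields are made on smooth data, which all our maps preserve by Lemma \ref{tame}. The resulting conjugacies of flows extend by density.

\subsubsection{Some notations}

Put $\Z_*=\Z\setminus J_n$; note that the zero mode is included. Introduce
\begin{equation}\label{polar}
q_{j_i}=(\zeta_i+y_i)e^{-\ii\theta_i},\qquad z=(q_j)_{j\in\Z_*},\qquad w=(y,z,\bar z).
\end{equation}
We give $y_i$ the weight $\jp{j_i}$. Then $\|w\|$ is the weighted $\ell^1$ norm, and for real points $\|w\|_p^2=\sum\jp{j_i}^{2p}y_i^2+\sum\jp j^{2p}|z_j|^2$. Let
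$$D(s,\varrho)=\{|\im\theta|<s,\ \|w\|<\varrho\}.$$
For a vector field $P=(P^\theta,P^w)$ depending on $\xi$, let $|P|_{s,\varrho}$ be the supremum of $|P^\theta|+\|P^w\|/\varrho$ on $D(s,\varrho)$, plus the Lipschitz constant of $P$ in this norm with respect to $\xi\in\ell^\infty$. Put
$$P^{low}=\big(P^\theta(\theta,0),\ P^w(\theta,0)+D_wP^w(\theta,0)w\big).$$

The monomial $e^{-\ii k\cdot\theta}y^\alpha z^\beta\bar z^\gamma$ has \emph{harmonic} $\ell=(k,\beta-\gamma)\in\Z^{J_n}\times\Z^{\Z_*}$. If it stands in the $z_j$ or $\bar z_j$ component of a map or a field, we subtract or add the unit vector $e_j$. Its factors from $w$ are its \emph{inputs}, and its component is its \emph{output}. Admissible maps and fields have harmonics in
$$\mathcal K=\Big\{\ell:\ \sum\ell_j=\sum j\ell_j=0\Big\}.$$
Let $|\ell|$ be the $\ell^1$ norm and $|\ell|_*=\sum_{j\in\Z_*}|\ell_j|$. If $|\ell|_*=d$, write the normal part of $\ell$ as $\sum_{a=1}^d\sigma_ae_{m_a}$, with $\sigma_a=\pm1$ and $|m_1|\ge\dots\ge|m_d|$. Define
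$$\mathsf P(\ell)=1\quad(d\le3),\qquad\mathsf P(\ell)=\jp{m_3}\cdots\jp{m_d}\quad(d\ge4).$$

For $\Omega\in\mathbb R^\Z$, let $X_\Omega$ be the field $\dot\theta_i=\Omega_{j_i}$, $\dot w=L_\Omega w$, where the last equation means $\dot y=0$ and $\dot z_j=-\ii\Omega_jz_j$. The operator $[X_\Omega,\cdot]$ multiplies a monomial of harmonic $\ell$ by $-\ii\,\ell\cdot\Omega$.

The involution fixes $y$ and every $|z_j|^2$. This gives the following consequence of reversibility.
\begin{itemize}
\item[(R)] The part of harmonic zero of an admissible field has no $y$ component. Its $z_j$ component is $-\ii z_j$ times a real function of $y$ and $(|z_m|^2)_m$.
\end{itemize}

\subsection{The abstract results}

In the coordinates \eqref{polar}, equation \eqref{semi} is $X_\lambda+P$, with $P$ admissible and $|P|_{s,\varrho}=O(\epsilon)$ for some fixed $0<s,\varrho\le1$.

\begin{The}[KAM theorem]\label{kam}
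Let $P$ be admissible, with $|P|_{s,\varrho}\le\varepsilon$ small. There is a set $\Pi'\subset\Pi$ with $\Meas\Pi'\ge1-C\varepsilon^{1/20}$, on which there are frequencies $\Omega(\xi)$ and admissible maps $\Psi$, affine in $w$, with the following properties.
\begin{itemize}
\item[(1)] $\Omega-\lambda$ is $O(\varepsilon)$ and $O(\varepsilon)$-Lipschitz in $\ell^\infty$.
\item[(2)] $\Psi-\mathrm{id}=O(\varepsilon^{1/2})$ on $D(s/4,\varrho/4)$.
\item[(3)] $\Psi^*(X_\lambda+P)=X_\Omega+\breve P$, with $\breve P$ bounded on that domain and $\breve P^{low}=0$.
\end{itemize}
\end{The}

\begin{The}[Long time stability]\label{stab}
For almost every $\xi\in\Pi'$ the following holds for all $p>3/2$ and $\M<p+1/2$. Real solutions of $X_\Omega+\breve P$ with $\|w(0)\|_p\le\delta$ satisfy $\|w(t)\|_p\le(1+o(1))\delta$ for $|t|\le\delta^{-\M}$, as $\delta\to0$.
\end{The}

\section{Proof of Theorem \ref{kam}}\label{s3}

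Put $s_0=s$, $\varrho_0=\varrho$, $\tau=n+4$, and
\begin{gather*}
\varepsilon_\nu=\varepsilon^{(5/4)^\nu},\quad\gamma_\nu=\varepsilon_\nu^{1/20},\quad h_\nu=\varepsilon_\nu^{1/2},\quad\sigma_\nu=2^{-\nu-4}s,\\
s_{\nu+1}=s_\nu-4\sigma_\nu,\qquad\varrho_{\nu+1}=h_\nu\varrho_\nu .
\end{gather*}
Suppose that after $\nu$ steps the field is $X_{\Omega_\nu}+P_\nu$ on a set $\Pi_\nu$, with $|P_\nu|_{s_\nu,\varrho_\nu}\le\varepsilon_\nu$, and that $\Omega_\nu$ satisfies (1). We drop the index $\nu$ during one step.

\subsection{Solving the homological equation}

The harmonics of $P^{low}$ have $|\ell|_*\le2$. By Lemma \ref{meas}, whose proof is independent of this section, we may remove a set of measure $C\gamma$ so that $|\ell\cdot\Omega|\ge\gamma\jp k^{-\tau}$ for all such $\ell\ne0$.

Let $\hat X$ be the part of harmonic zero of $P^{low}$. By (R), $X_\Omega+\hat X=X_{\Omega_+}$, where $\Omega_+-\Omega$ is real, of size $C\varepsilon$ and $C\varepsilon$-Lipschitz. Solve
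$$[X_\Omega,F]=P^{low}-\hat X$$
by dividing each monomial by $-\ii\,\ell\cdot\Omega$. The Lipschitz constant of this divisor is at most $C\jp k$. Lemma \ref{tame}(i) for the linear terms, and Cauchy's estimate for the terms independent of $w$, give
$$|F|_{s-\sigma,\varrho}\le C\gamma^{-2}\sigma^{-2\tau-n-1}\varepsilon\le\varepsilon^{5/6}.$$

\subsection{Estimate of the new perturbation}

We have $|F|_{s-\sigma,4h\varrho}\le\varepsilon^{1/3}\ll\sigma$. So the flow $\Phi^t$ of $F$ maps $D(s-4\sigma,h\varrho)$ into $D(s-3\sigma,2h\varrho)$ for $|t|\le1$, and Cauchy's estimate gives
$$|(\Phi^t)^*X|_{s-4\sigma,h\varrho}\le C|X|_{s-2\sigma,4h\varrho}$$
for every field $X$. The maps $\Phi^t$ are admissible. By Taylor's formula, $(\Phi^1)^*(X_\Omega+P)=X_{\Omega_+}+P_+$, where
$$P_+=(\Phi^1)^*(P-P^{low})+\int_0^1(\Phi^t)^*[F,(1-t)\hat X+tP^{low}]\,dt .$$
Since $|P-P^{low}|_{s,4h\varrho}\le Ch\varepsilon$, we obtain
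$$|P_+|_{s-4\sigma,h\varrho}\le C\big(h\varepsilon+\sigma^{-1}h^{-1}\varepsilon^{11/6}\big)\le\varepsilon^{5/4}.$$
This completes the step.

\subsection{Iteration and convergence}

Let $\Pi'=\bigcap\Pi_\nu$. The removed measure is at most $C\sum\gamma_\nu$, and $\Omega_\nu$ converges to a map $\Omega$ satisfying (1). The map of step $\nu$ has the form
$$(\theta,w)\mapsto\big(\theta+a_\nu(\theta),\ b_\nu(\theta)+w+C_\nu(\theta)w\big),$$
with $a_\nu,b_\nu,C_\nu=O(\varepsilon_\nu^{5/6})$. It is therefore defined for all $w$. Since $\sum\varepsilon_\nu^{5/6}/\sigma_\nu=O(\varepsilon^{1/2})$, the compositions $\Psi_\nu$ of the first $\nu$ maps converge with their derivatives on $D(s/4,\varrho/4)$ to a map $\Psi$ satisfying (2).

The field $\Psi_\nu^*X_\lambda$ equals its own low part. Hence
$$P_\nu-P_\nu^{low}=\Psi_\nu^*P-(\Psi_\nu^*P)^{low},$$
which converges on the same fixed domain. The coefficients of $P_\nu^{low}$ are $O(\varepsilon_\nu)$. Passing to the limit in Duhamel's formula gives (3). \qed

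\begin{Rem}\label{pw}
If $n=1$, no nonzero $\ell\in\mathcal K$ has $|\ell|_*\le1$. By (R), all $b_\nu$ then vanish, and $\Psi$ preserves $\{w=0\}$.
\end{Rem}

\section{Long time stability theorem}\label{s4}

The coefficient norm $\tn\cdot_s$ used below is defined in Section \ref{s6}.

\begin{The}[Partial normal form of order $R$]\label{nf}
Let $P$ be admissible and bounded on $D(s,\varrho)$, with $P^{low}=0$. Let $R\ge3$ and $0<\eta<1$. There are an admissible map $\phi=w+\sum_{d=2}^R\phi_d(\theta,w)$ and an admissible field $Z=\sum_{d=2}^RZ_d(\theta,w)$, with $\phi_d,Z_d$ homogeneous of degree $d$, such that along solutions of $X_\Omega+P$ the variable $W=\phi(\theta,w)$ satisfies
$$\dot W=L_\Omega W+Z(\theta,W)+\mathcal R(\theta,w).$$
The field $Z$ contains only harmonics with $|\ell\cdot\Omega|<\eta$, and
\begin{equation}\label{nfb}
\tn{\phi_d}_{s/2}\le C\eta^{1-d},\qquad\tn{Z_d}_{s/2}\le C\eta^{2-d}.
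\end{equation}
The remainder $\mathcal R$ is admissible, is $O(w^{R+1})$, and is bounded by $C\eta^2$ on $D(s/4,c\eta)$. The constants do not depend on $\eta$ or $\Omega$.

If moreover $|\ell\cdot\Omega|\ge\gamma\jp k^{-\tau}$ for all $0\ne\ell\in\mathcal K$ with $|\ell|_*\le3$, then $\tn{Z_d}_{s/2}\le C_\gamma\eta^{3-d}$ for $d\ge3$.
\end{The}

\subsection{The homological equations}

Let $\mathcal L\phi=X_\Omega\phi-L_\Omega\phi$. This operator multiplies harmonic $\ell$ by $-\ii\,\ell\cdot\Omega$. The remainder is
$$\mathcal R=\mathcal L\phi+\partial_\theta\phi\,P^\theta+D_w\phi\,P^w-Z(\theta,\phi).$$
Its part of degree $d\le R$ is $\mathcal L\phi_d+G_d-Z_d$, where
$$G_d=\sum_{e<d}\big(\partial_\theta\phi_e\,P^\theta_{d-e}+D_w\phi_e\,P^w_{d-e+1}\big)-\sum_{2\le e<d}\ \sum_{d_1+\dots+d_e=d}Z_e(\phi_{d_1},\dots,\phi_{d_e})$$
and $\phi_1=w$. Let $Z_d$ consist of the monomials of $G_d$ with $|\ell\cdot\Omega|<\eta$, and choose $\phi_d$ to cancel the others. This preserves admissibility.

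By Lemma \ref{tame}(i), we may pass between supremum norms and coefficient norms at each degree, at the cost of a fixed small part of the strip. Induction gives $G_d=O(\eta^{2-d})$, and hence \eqref{nfb}. All terms of $\mathcal R$ are then $O(\eta^2)$ for $\|w\|<c\eta$.

Under the additional hypothesis, $\phi_2=O(1)$. We show by induction that $\phi_d=O(\eta^{2-d})$ and $G_d=O(\eta^{3-d})$ for $d\ge3$. The first sum in $G_d$ is clearly $O(\eta^{3-d})$. In the second, $Z_e=O(\eta^{2-e})$ and $\sum_i\max(d_i-2,0)\le d-e-1$, which gives the same bound. This proves Theorem \ref{nf}. \qed

\subsection{Measure estimate}

\begin{Lem}\label{meas}
Let $\Omega$ be defined on a measurable subset of $\Pi$. Assume that $\Omega-\lambda$ is bounded by $1/10$ and is $1/10$-Lipschitz in $\ell^\infty$. Let $\tau=n+4$, $d\ge0$ and $0<\kappa,\gamma\le1$. Outside a set of measure $C_{d,\kappa}\gamma$,
$$|\ell\cdot\Omega|\ge\gamma\jp k^{-\tau}\mathsf P(\ell)^{-1-\kappa}\qquad\text{for all }0\ne\ell\in\mathcal K\text{ with }|\ell|_*\le d .$$
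\end{Lem}

\begin{proof}
Fix $\ell$. Let $L$ be the maximum of $|j_1|,\dots,|j_n|$ and, if $|\ell|_*\ge3$, of $|m_3|$. We claim that
\begin{equation}\label{one}
\Meas\{|\ell\cdot\Omega|<\eta\}\le5L\eta\qquad(0<\eta\le1).
\end{equation}
Let $a=\sum_{0<|j|\le L}|\ell_j|$. If $a=0$, then $\ell=\pm(e_j+e_{-j}-2e_0)$ and $|\ell\cdot\Omega|>1$. Otherwise $|\ell_0|\le a+2$, so $|\ell|\le6a$. Move $\xi$ in the direction with components $\operatorname{sign}\ell_j$ for $0<|j|\le L$, and $0$ elsewhere. Then $\ell\cdot\Omega$ increases at rate at least $a-6a/10$. So each line in this direction meets the set in length at most $5\eta/a$. The lines enter $\Pi$ through at most $a$ faces, each of density at most $L$. This proves \eqref{one}.

We now count the $\ell$ for which $|\ell\cdot\Omega|<1$ is possible, with $k$ and the signs $\sigma_a$ fixed. The sum $\sum\sigma_am_a$ is determined by $k$, and $\sum\sigma_am_a^2=O(\jp k)$. If $|\ell|_*\le2$, these two sums determine $\ell$ up to $O(1)$ choices. The total measure of these sets is thus $O(\gamma)$.

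Let $|\ell|_*\ge3$, and fix also $m_4,m_5,\dots$. Put $B=\jp k\jp{m_4}$, or $B=\jp k$ if $|\ell|_*=3$. Then $\pi=\sum_{a\le3}\sigma_am_a$ is fixed, $E=\sum_{a\le3}\sigma_am_a^2$ takes $O(\jp k)$ values, and $\pi^2+|E|\le CB^2$. Up to a common sign there are two cases.
\begin{itemize}
\item The three signs are positive. Then $3E-\pi^2=2(x^2+xy+y^2)$, where $x=m_1-m_2$ and $y=m_2-m_3$.
\item The indices are $m,m'$ with positive sign and $m''$ with negative sign. Then $\pi^2-E=2(m-m'')(m'-m'')\ne0$.
\end{itemize}
In both cases the divisor bound leaves $O(B^{\kappa/2})$ triples, and all three indices are $O(B^2)$.

For $|\ell|_*=3$ we have $L\le C\jp k^2$, so \eqref{one} gives total measure $C\gamma\sum_k\jp k^{7/2-\tau}$. For $|\ell|_*\ge4$, the factor $L\le C\jp{m_3}$ is cancelled by the factor $\jp{m_3}$ of $\mathsf P(\ell)$. The total measure is at most
$$C\gamma\sum_k\jp k^{3/2-\tau}\sum_{m_4,m_5,\dots}\ \prod_{a\ge4}\jp{m_a}^{-1-\kappa/2}\le C\gamma .\qedhere$$
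\end{proof}

\subsection{Proof of Theorem \ref{stab}}

For almost every $\xi\in\Pi'$, the inequality of Lemma \ref{meas} holds for every $d$ and every rational $\kappa$, with some $\gamma>0$ depending on them. Fix such a $\xi$. Choose $0<\beta<p-3/2$, a rational $\kappa>0$ and $R$ so that
$$2+\beta\frac{1-\kappa}{1+\kappa}>\M,\qquad\kappa R>\M .$$
Apply Theorem \ref{nf} with $\eta=\delta^{1-\kappa}$. As long as $\|w\|_p\le2\delta$, Lemma \ref{tame}(ii) gives
$$\|W-w\|_p\le C\delta^{1+\kappa},\qquad\|\mathcal R\|_p\le C\delta^{1+\kappa R}.$$
By (R), neither $L_\Omega$ nor the part of harmonic zero of $Z$ changes $\|W\|_p$. Let $Z_d'$ be the rest of $Z_d$.

The monomials of $Z_2'$ have $|\ell|_*\le3$, so $\jp k^\tau\ge\gamma/\eta$. Their coefficients decay exponentially in $k$. Hence $\|Z_2'\|_p$ is smaller than any power of $\delta$.

For a monomial of $Z_d'$ with $d\ge3$, the indices $m_a$ of $\ell$ occur among the inputs and the output. So the product $\mathsf P'$ of the weights of all inputs except the largest is at least $\mathsf P(\ell)$. Therefore $\jp k^\tau\mathsf P'\ge c\eta^{-1/(1+\kappa)}$, and Lemma \ref{tame}(iii) gives
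$$\|Z_d'(\theta,W)\|_p\le C\eta^{3-d}\delta^d\eta^{\beta/(1+\kappa)}\le C\delta^{3+\beta(1-\kappa)/(1+\kappa)}.$$
Altogether $\|W\|_p$ changes at rate $o(\delta^{1+\M})$. A continuity argument finishes the proof. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal P(\theta,w)=q$ be the map \eqref{polar}. Put $\mathcal V=\Gamma^{-1}\circ\mathcal P\circ\Psi$ and $\mathcal T_\xi=\mathcal V(\mathbb T^n,0)$. This is an invariant torus with linear flow, and the linearized equation for $w$ is $\dot w=L_\Omega w$. It is invariant under translations because $\mathcal V$ is admissible. For $n=1$ it equals $\mathcal T$, by Remark \ref{pw} and Proposition \ref{gauge}. Let $\Pi_\epsilon$ be the set of $\xi$ given by Theorem \ref{stab}.

It remains to compare $d_p$ with $\|w\|_p$. On a fixed complex domain, $\mathcal V-\mathcal P=O(\epsilon^{1/2})$. Lemma \ref{tame}(ii) therefore gives, for small $\|w\|$,
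$$d_p(\mathcal V(\theta,w),\mathcal T_\xi)\le\|\mathcal V(\theta,w)-\mathcal V(\theta,0)\|_p\le(1+C_p\epsilon^{1/2})\|w\|_p .$$
Conversely, let $w(\theta,f)$ be the $w$ coordinate of the point $\mathcal V(\theta,0)+f$, for small $f\in\mathcal W$. This map is admissible and vanishes at $f=0$. It differs by $O(\epsilon^{1/2})$ from the corresponding map for $\mathcal P$, which is
$$y_i=|\zeta_ie^{-\ii\theta_i}+f_{j_i}|-\zeta_i,\qquad z=(f_j)_{j\in\Z_*}.$$
The same lemma gives $\|w(\theta,f)\|_p\le(1+C_p\epsilon^{1/2})\|f\|_p$. Now apply Theorem \ref{stab} with a slightly larger $\M$, and enlarge $C_p$. \qed

\section{Proof of Theorem \ref{inst}}\label{s5}

We choose a large absolute constant $C_1$, and then $p_0$ much larger than $C_1$. We fix $p\ge p_0$ and let an integer $N$ tend to infinity. The constants $c$, and those in $O(\cdot)$ and $\asymp$, may depend on $p,\epsilon,j_1$ and $\zeta=\zeta_1$. \emph{Exponents denoted by $C$ are absolute, and independent of $C_1$.} Let $N'\asymp N^{C_1p}$ be an integer coprime to $10$, and put
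$$r=2\lceil20p\rceil,\quad R=\lceil20C_1p\rceil,\quad\eta=N^{-2},\quad A=N^{-2p},\quad\rho=N^{-p/2}N'^{-p}.$$

\subsection{Reduction near a plane wave}

We use the reduction of \cite{FGL}. On $\{u_0=0\}$, equation \eqref{mov} reads $\ii\dot u_j=j\,\partial H/\partial\bar u_j$, where
$$H=\sum\lambda_j|u_j|^2/j+\tfrac\epsilon2[|u|^4]-\epsilon\mu^2 .$$
It conserves $\sum|u_j|^2/j$, which we set equal to $\zeta^2/j_1$. Write $\hat m=j_1+m$ and
$$u=e^{\ii(j_1x-\theta)}(\chi+z),\qquad z=\sum_{m\ne0,-j_1}z_me^{\ii mx},\qquad\chi^2=\zeta^2-j_1\sum\frac{|z_m|^2}{\hat m}.$$
The weight of $z_m$ is $\jp{\hat m}$. Then $\ii\dot z_m=\hat m\,\partial K/\partial\bar z_m$, where
\begin{equation}\label{K}
\begin{split}
K={}&\sum\frac{\lambda_{\hat m}-\lambda_{j_1}}{\hat m}|z_m|^2\\
&+\epsilon\Big(-\tfrac12\chi^4+\chi^2\re[z^2]+2\chi\re[|z|^2z]+\tfrac12[|z|^4]-[|z|^2]^2\Big).
\end{split}
\end{equation}
Call this vector field $X_K$. Put $g=\epsilon\zeta^2$ and $\alpha_m=\lambda_{\hat m}-\lambda_{j_1}+gj_1$. The linear part of $\ii X_K$ acts on $(z_m,\bar z_{-m})$ by
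$$L_m=\begin{pmatrix}\alpha_m&g(m+j_1)\\g(m-j_1)&-\alpha_{-m}\end{pmatrix},$$
except that $z_{j_1}$ is uncoupled. For $|m|\ne|j_1|$ we have $\alpha_m+\alpha_{-m}\ge m^2/2$. Hence a symplectic map $z=\mathcal Bw$ with real coefficients, of the form $z_m=(1+O(m^{-2}))w_m+O(m^{-1})\bar w_{-m}$, diagonalizes the linear part. The frequencies are
\begin{equation}\label{fr}
\Omega_m=m^2+2j_1m+gj_1+\tfrac12g^2-\xi_{j_1}+\xi_{\hat m}+\vartheta_m .
\end{equation}
Here $\vartheta_m$ depends only on $\xi_{j_1}$ and $\xi_{j_1\pm m}$. It and its gradient are bounded by $\epsilon^2m^{-2}$ times a constant depending only on $j_1$ and $\zeta$.

For an integer vector $\ell=(\ell_m)$ put
$$\ch(\ell)=\sum\ell_m,\quad\mo(\ell)=\sum m\ell_m,\quad\en(\ell)=\sum m^2\ell_m,\quad D(\ell)=\sum\ell_m\Omega_m .$$
Let $W^\ell$ be the monomial of lowest degree with harmonic $\ell$. A \emph{part} of $\ell$ is an integer vector $S$ with every $S_m$ between $0$ and $\ell_m$.

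\subsection{Two resonances}

Let $\sigma\in\Z^{r-1}$ have $\sigma_1=2$, $\sigma_2=-1$, all other entries $\pm1$, and sum zero. Let
$$V=\Big\{v\in\mathbb R^{r-1}:\ \sum\sigma_av_a=\sum\sigma_av_a^2=0\Big\}.$$
Lemma \ref{gen} provides points $v,v'\in V\cap(1,1.1)^{r-1}$ with genericity properties (G1) and (G2). For $N$ in an infinite sequence, it also provides $N^{9p}$ integer points $n=Nv+o(N)$ of $V$, and as many points $n'=Nv'+o(N)$, with $n_2'=n_1$. Match these points bijectively, and let $\mathcal F_N$ be the resulting family of pairs $(n,n')$. We fix one pair until Section \ref{concl}. Put
\begin{gather*}
m_1=n_1,\quad m_2=n_2,\quad m_3=n_1'+2N',\quad m_4=n_1'-N',\quad m_5=n_1'+3N',\\
\ell_1=\sum_a\sigma_ae_{n_a},\qquad\ell_2=2e_{m_3}+e_{m_4}-e_{m_5}+\sum_{a\ge2}\sigma_ae_{n_a'} .
\end{gather*}
Both vectors have $\ch=\mo=\en=0$. Their supports share only $m_1$; let $\E$ be the union of the supports.

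We call $m_1,\dots,m_5$ the \emph{small} modes, and the other elements of $\E$ the \emph{pump} modes. The modes $m_3,m_4,m_5$ are \emph{high}. The other modes of $\E$ lie in $(N,1.1N)$ and are \emph{low}. Let $\deg\ell=\sum_{k\le5}|\ell_{m_k}|$, so that
\begin{equation}\label{deg}
\deg(\kappa_1\ell_1+\kappa_2\ell_2)=|2\kappa_1-\kappa_2|+|\kappa_1|+4|\kappa_2| .
\end{equation}

Fix pump modes $a_1$ and $a_2$ with coefficient $+1$ in $\ell_1$ and $\ell_2$ respectively. Let $\xi'$ denote all parameters except $\xi_{\hat a_1}$ and $\xi_{\hat a_2}$. By \eqref{fr}, $D(\ell_i)=\sum\ell_{i,m}\xi_{\hat m}+O(N^{-2})$. The sums over the low modes vanish if $N\xi_{\hat m}=1.4\,r/(r-4)$ for the positive low entries of $\ell_2$, and $N\xi_{\hat m}=1.4$ for all other low modes.

Restrict the low coordinates of $\xi'$ in $\E$ to a small box around these values. This box has measure at least $c$. On it, the equations
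$$D(\ell_1)=D(\ell_2)=0$$
determine $\xi_{\hat a_1},\xi_{\hat a_2}$ as smooth functions of $\xi'$, at distance at least $c/N$ from the ends of their intervals. Denote the resulting point of $\Pi$ by $\xi^0$. From now on $D$, $\Omega$, $L_m$ and $\mathcal B$ are evaluated at $\xi^0$.

\begin{Lem}\label{mel}
Outside a set of $\xi'$ of measure $O(1/N)$, the following holds. Let $\mo(\ell)=0$, $|\ell|\le R+1$ and $|D(\ell)|<\eta$, and put $o(\ell)=\sum_{m\notin\E}|\ell_m|$.
\begin{itemize}
\item[(a)] If $o(\ell)=0$, then $\ell\in\Z\ell_1+\Z\ell_2$.
\item[(b)] If $o(\ell)=1$, then $\deg\ell\ge8$.
\item[(c)] If $o(\ell)=2$, then $\deg\ell\ge4$.
\end{itemize}
\end{Lem}

\begin{proof}
We have $\en(\ell)=O(1)$, and the values of $\mo$ and $\en$ determine the entries outside $\E$ up to $O(1)$ choices. So only $O(1)$ vectors $\ell$ need be considered. Write $\ell=\kappa_1\ell_1+\kappa_2\ell_2+\ell'$, where $\ell'$ vanishes at $a_1$ and $a_2$. Then $D(\ell)=D(\ell')$. Put $\ell_0'=-\ch(\ell')$.

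Suppose that $\ell_m'\ne0$ for some $|m|\le2N$, and choose such an $m$ with $|\ell_m'|$ maximal. By \eqref{fr}, the derivative of $D(\ell')$ in $\xi_{\hat m}$ has modulus at least $1/2$ for small $\epsilon$. The dependence through $\xi^0_{\hat a_i}$ contributes only $O(N^{-2})$. So $|D(\ell')|<\eta$ only on a set of measure $O(N\eta)$, and we remove these sets.

In the remaining case $\ell'$ is supported in $|m|>2N$ and $\ch(\ell')=0$. Thus $D(\ell')=\en(\ell')+O(1/N)$, which forces $\en(\ell')=0$. If $o(\ell)=0$, then $\ell'$ is supported on three points and has three vanishing moments. Hence $\ell'=0$, which proves (a).

For (b) and (c), let $t$ be the restriction of $\ell$ to $|m|>2N$. Index it by $x=(m-n_1')/N'\in\Z/N'$, so that the high modes are $2,-1,3$. Then $t_0=0$ and
$$\sum t_x=2\kappa_2,\qquad\sum xt_x=\sum x^2t_x=0 .$$

(b) Up to sign, the outside entry is $-1$ at some $x$, and
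$$x=2t_2-t_{-1}+3t_3,\qquad x^2=4t_2+t_{-1}+9t_3,\qquad t_2+t_{-1}+t_3\ \text{is odd}.$$
Hence $x^2-2x=3(t_{-1}+t_3)$ and $x^2-x\equiv2\pmod4$. So $x\equiv2,3,6$ or $11\pmod{12}$. As $x\notin\{2,-1,3\}$, we get $|x|\ge6$ and $t_{-1}+t_3\ge8$.

(c) Suppose that $\deg\ell\le3$. If $\kappa_2=0$, then $|t|\le4$, and the three vanishing moments give $t=0$, a contradiction.

If $\kappa_2\ne0$, the modes $m_1,m_2$ contribute at least $1$ to $\deg\ell$, so again $|t|\le4$. The moment conditions force $t=\pm(e_a+e_b+e_c-e_d)$, with $d=a+b+c$ and $ab+bc+ca=0$. Exactly two of $a,b,c,d$ lie in $\{2,-1,3\}$. Up to permutation there are two cases.
\begin{itemize}
\item They are $a$ and $b$. Then $c=-ab/(a+b)\in\{-1,2,-\frac65,\frac12,\pm\frac32\}$. The first two values are high modes, and the others are not in $\Z/N'$.
\item They are $a$ and $d$, with $a\ne d$. Then $(b-c)^2=(d-a)(d+3a)$. This is negative unless $d=3$, and in that case $b,c\in\{2,-1\}$.
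\end{itemize}
Both cases are impossible.
\end{proof}

\subsection{The normal form and its coefficients}

Let $\xi=\xi^0+h_1e_{\hat a_1}+h_2e_{\hat a_2}$. We treat $h=(h_1,h_2)$ as a variable of type $y$, with $\dot h=0$. With $q=\Gamma(u)$, the formula $z_m'=q_{\hat m}|q_{j_1}|/q_{j_1}$ defines a near-identity analytic change of variables $z\mapsto z'$ near $0$. It is independent of $\xi$. By \eqref{semi}, the nonlinearity is bounded in the variable $z'$. After a bounded linear change, the system has the form required in Theorem \ref{nf}, with no angles. The first part of that theorem uses only the involution and the translations, which here are $z_m\mapsto e^{\ii\beta m}z_m$.

We obtain a change of variables $z=\mathcal U(W,h)$, analytic and $O(\eta)$ for $\|W\|+|h|<c\eta$, with linear part $\mathcal BW$, such that
\begin{equation}\label{W}
\dot W=L_\Omega W+Z(W,h)+O\big(((\|W\|+|h|)/\eta)^{R+1}\big).
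\end{equation}
Assume that the conclusion of Lemma \ref{mel} holds. Let $Y$ be the field on $\mathbb C^\E$ formed by the monomials of $L_\Omega W+Z$ that involve no mode outside $\E$. By (a), its harmonics lie in $\Z\ell_1+\Z\ell_2$. Let $U$ be the Taylor polynomial of degree $R$ of $\mathcal U$ restricted to $W\in\mathbb C^\E$. By (b),
\begin{equation}\label{inv}
D_WU\cdot Y=X_K(U),
\end{equation}
up to monomials of total degree greater than $R$, or of degree at least $8$ in the small modes.

Put $I_m=|W_m|^2$. By (R), the part of harmonic zero of $Y$ is $\dot W_m=-\ii\hat\Omega_m(I,h)W_m$, with $\hat\Omega_m$ real. Put $\nu_i=\sum\ell_{i,m}\hat\Omega_m$, so that $\nu_i(0,0)=0$. By reversibility,
$$YI_m=b_{1,m}\im W^{\ell_1}+b_{2,m}\im W^{\ell_2}+\cdots .$$
Here the $b_{i,m}$ are real polynomials in $h$ and the pump actions. The omitted terms have other harmonics or contain a small action as a factor.

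We always evaluate $\nu_i$ and its derivatives at zero small actions. For complex pump actions and $h$ of modulus at most $N^{-7}$, Cauchy's estimate gives
\begin{equation}\label{up}
\nu_i=O(1),\qquad|b_{i,m}|+|\partial_{I_m}\nu_i|\le N'^C .
\end{equation}

\begin{Lem}\label{noe}
(i) At $I=h=0$ we have $b_{i,m}=\mathcal A_i\ell_{i,m}\hat m$, for some real numbers $\mathcal A_i$.

(ii) Suppose that $h$ and the pump actions are $O(NA^2)$, that $\nu_2=0$, and that $|b_{2,m_1}|\ge N^{-p^2}$. Then $b_{2,m}=(1+o(1))\mathcal A\ell_{2,m}\hat m$ for all small modes $m$, with a common $\mathcal A\ne0$.
\end{Lem}

\begin{proof}
This is Noether's theorem. Put $\varpi(z,z')=\sum\im(\bar z_mz_m')/\hat m$, so that $2\varpi(X_K,\cdot)=dK$. Let $\partial_m$ generate the rotation of $W_m$, and put $J_m=\varpi(U,\partial_mU)$. Take $\beta\in\mathbb R^\E$ orthogonal to $\ell_1$ and $\ell_2$, and put $\partial=\sum\beta_m\partial_m$ and $J=\sum\beta_mJ_m$. Since $\partial$ commutes with $Y$,
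$$YJ=2\varpi(YU,\partial U)+\partial\varpi(U,YU)=\partial\big(K(U)+\varpi(U,YU)\big),$$
up to the monomials neglected in \eqref{inv}. The right side has no harmonic $\ell_i$.

Consider in $YJ$ the terms of harmonic $\ell_i$ and of degree $\deg\ell_i$ in the small modes. Two nonzero harmonics $\ell$ of $Y$ and $\ell'$ of $J$ produce degree at least $\deg\ell+\deg\ell'-2$. By \eqref{deg}, this exceeds $\deg\ell_i$ when $\ell+\ell'=\ell_i$. Denoting the part of harmonic zero by a superscript $0$, we obtain at zero small actions
\begin{equation}\label{no}
\sum_mb_{i,m}\,\partial_{I_m}J^0=\nu_if+\text{error},
\end{equation}
where $f$ is a polynomial. The error comes from monomials of $YJ$ of degree greater than $R$. It vanishes at $I=h=0$. In case (ii), Cauchy's estimate bounds it by $N'^C(N^4A)^{R-r-2}\le N^{-2p^2}$.

At $I=h=0$ we have $\partial_{I_m}J^0=\beta_m/\hat m$, because $\mathcal B$ is symplectic. So $(b_{i,m}/\hat m)_m$ lies in the span of $\ell_1$ and $\ell_2$. It vanishes outside the support of $\ell_i$, which proves (i).

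For (ii), take $\beta$ supported on the small modes. The polynomial $J_m^0$ is divisible by $I_m$. At zero small actions, $\partial_{I_m}J_m^0$ is the average over the pump phases of
$$\sum_{m'}\big(|\partial_{W_m}U_{m'}|^2-|\partial_{\bar W_m}U_{m'}|^2\big)/\hat m' .$$
The vectors $\partial_{W_m}U$ and $\partial_{\bar W_m}U$ differ from their values at the origin by $O(|m|N^4A)$ in $\mathcal W$. By translation invariance they are supported on $m'=\pm m+O(N)$. Hence $\partial_{I_m}J_m^0=(1+o(1))/\hat m$ for every small mode $m$. Since $b_{2,m_2}=0$ and $\beta_{m_2}$ can be adjusted to make $\beta\cdot\ell_1=0$, equation \eqref{no} gives (ii).
\end{proof}

We next compute from \eqref{inv} at $h=0$. For an integer vector $S$ with $m=\mo(S)\ne0$, let $U_S$ be the pair of coefficients of $W^S$ in $(U_m,\bar U_{-m})$. For $S=\pm e_{m'}$ this is an eigenvector, equal to $(1,0)$ or $(0,1)$ up to $O(1/|m'|)$.

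Call $S$ \emph{regular} if $S=\pm e_{m'}\pm e_{m''}\ne0$ with $m',m''\in\E$, or if $S$ is a part of some $\ell_i$ with $2\le|S|\le|\ell_i|-2$. Then
\begin{equation}\label{reg}
|\mo(S)|\ge cN,\qquad|\en(S)\pm\mo(S)^2|\ge cN|\mo(S)| .
\end{equation}
In the first case this follows by factoring $\en\pm\mo^2$. For parts of $\ell_1$, and for parts of $\ell_2$ containing none or all of its four high factors, it follows from (G1) and (G2). If $S$ contains exactly one high factor $m'$, then $|\mo(S)|\asymp N'$. The smaller of the two expressions is then $2|m'\mo(S^{low})|+O(N^2)\asymp NN'$, where $S^{low}$ is the low part of $S$. Three high factors are treated by passing to $\ell_2-S$. With two high factors, both expressions have order $N'^2$.

No nonconstant monomial of momentum zero divides $W^S$ for regular $S$. So the translation invariant factors in $X_K$ may be replaced by their values at $0$. By (a), no nonlinear monomial of $Y$ divides $W^S$ either. Hence \eqref{inv} gives
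\begin{equation}\label{rec}
U_S=G_SF_S,\qquad G_S=(D(S)-L_m)^{-1}\diag(m+j_1,m-j_1).
\end{equation}
Here $F_S$ is the pair of coefficients of $W^S$ in $\epsilon\zeta(U^2+2|U|^2)+\epsilon|U|^2U$ and in its conjugate. By \eqref{reg},
\begin{equation}\label{G}
G_S=\diag\Big(\frac{m+j_1}{D(S)-\alpha_m},\frac{m-j_1}{D(S)+\alpha_{-m}}\Big)\big(1+O(1/N)\big)=O(1/N).
\end{equation}

\begin{Lem}\label{twist}
At $I=h=0$ we have $\partial_h\nu=\mathrm{Id}+O(N^{-2})$, and
$$\partial_{I_m}\nu_i=-\epsilon\ell_{i,m}m+O(|m|/N)\qquad(m\in\E).$$
\end{Lem}

\begin{proof}
The first formula follows from \eqref{fr}, since $\hat\Omega_m(0,h)$ agrees to first order with the eigenvalue at $\xi$. The cubic terms of \eqref{inv} give $\partial_{I_m}\hat\Omega_{m'}=\hat m'(T_{m'm}+T'_{m'm})$, with $T$ and $T'$ as follows.

The matrix $T$ is the Hessian in the actions of the quartic terms of harmonic zero of $K\circ\mathcal B$. The part of harmonic zero of $\frac12[|z|^4]-[|z|^2]^2$ is $-\frac12\sum|z_m|^4$. The other quartic terms of \eqref{K} contain the factor $\sum|z_m|^2/\hat m$. Taking $\mathcal B$ into account, $T_{m'm}=-\epsilon\delta_{m'm}+O(1/|mm'|)$.

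The entry $T'_{m'm}$ is a sum over $S=e_{m'}\pm e_m\ne0$. Each term is $G_S$ contracted with two cubic coefficients of $K$, evaluated on the eigenvectors of $m'$ and $m$. So $T'=O(1/N)$. This proves the formula, except for the contribution of the high $m'$ when $m$ is low.

In that case $G_S=\diag(\mp1/(2m),0)+O(1/N')$. Hence $T'_{m'm}=f_m+O(1/N')$, where $f_m=O(1/N)$ does not depend on $m'$. The sum of $\ell_{2,m'}\hat m'$ over the high modes is $O(N)$. So this contribution is $O(1)$.
\end{proof}

\begin{Lem}\label{tree}
The recursion \eqref{rec} defines $\mathcal A_1$ and $\mathcal A_2$ for all $\xi'$ in the box. There are finitely many coordinates $\xi_{\hat f}$, with $|f|\ge cN$ and $f\notin\E$, such that $|\mathcal A_1|,|\mathcal A_2|\ge N'^{-C}$ with probability at least $c$, conditionally on all the other coordinates.
\end{Lem}

\begin{proof}
Fix $i$, and let $m_*$ be a pump mode with coefficient $-1$ in $\ell_i$. Put $S_*=\ell_i+e_{m_*}$. The coefficient of $W^{S_*}$ in $\ii\dot W_{m_*}$ is $-\mathcal A_i\hat m_*/2$. Apply the left eigenvector of $L_{m_*}$ to the corresponding terms of \eqref{inv}. This shows that $-\mathcal A_i/2$ is the product of $F_{S_*}$ with a vector $(1,0)+O(1/N)$.

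Iterating \eqref{rec} expresses $\mathcal A_i$ as a sum of $O(1)$ terms indexed by rooted trees. The leaves are the factors of $W^{S_*}$. Each vertex is quadratic or cubic. Each inner edge carries $G_S$, where $S$ is the part formed by the leaves below it.

Choose a chain of parts $S_1,\dots,S_k,S_{k+1}=S_*$ as follows. The part $S_1$ consists of the double entry of $\ell_i$ and one low negative entry. Each later part adds one positive and one negative entry. For $i=2$, the first such addition is $e_{m_4}-e_{m_5}$. Put $f_e=\mo(S_e)$ for $e\le k$. These numbers have order $N$, except that $f_1\asymp N'$ when $i=2$.

By (G2), the only parts of $\ell_1$ or $\ell_2$ with momentum $\pm f_e$ are $S_e$ and $\ell_i-S_e$. For the high value $f_1=4N'+O(N)$ we also use that only $2e_{m_3}$ has high momentum $4N'$. The part $\ell_i-S_e$ contains $m_*$, so it is not an edge of any tree. Thus $\xi_{\hat f_e}$ enters $\mathcal A_i$ only through $G_{S_e}$. It does not enter $\xi^0_{\hat a_1}$, $\xi^0_{\hat a_2}$ or the other amplitude $\mathcal A_{3-i}$.

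For these edges both denominators in \eqref{G} have order $f_e^2$. Hence
$$\frac{\partial G_{S_e}}{\partial\xi_{\hat f_e}}=\frac{\hat f_e}{(D(S_e)-\alpha_{f_e})^2}\big(\diag(1,0)+O(1/N)\big).$$
Differentiate $\mathcal A_i$ once in each of these $k$ variables. Only trees containing all the edges $S_e$ survive. One of them has only cubic vertices, and it contributes a term of order $\prod|f_e|^{-3}$. Every other one has an additional edge, and is smaller by a factor $O(1/N)$. So the mixed derivative has constant sign and modulus at least $c\prod|f_e|^{-3}$.

We conclude as in \cite{CCW}. Take the mixed finite difference with steps equal to half the sides of the parameter box. It has modulus at least $c\prod|f_e|^{-4}$. Hence $|\mathcal A_i|\ge c\prod|f_e|^{-4}\ge N'^{-C}$ at one of its $2^k$ corners. So this bound holds with probability at least $2^{-k}$. The two amplitudes depend on disjoint sets of these variables, which finishes the proof.
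\end{proof}

\subsection{Cancelling the twist}

Call $\xi'$ \emph{good} if it lies in the box and the conclusions of Lemmas \ref{mel} and \ref{tree} hold. Put
$$\Theta=\sum_{m\in\E}b_{2,m}\,\partial_{I_m}\nu_2,\qquad\mathsf h=NA^2 .$$
Let $\pi_i$ be the product of $I_m^{1/2}$ over the pump modes of $\ell_i$.

\begin{Lem}\label{tune}
Let $\xi'$ be good. For $h$ in a subset of $[\mathsf h,4\mathsf h]^2$ of outer measure at least $\mathsf h^2/2$, there are pump actions $I^*$, with $A^2/N\le I_m^*\le O(A^2)$, at which
\begin{gather}
\nu_2=0,\qquad4\nu_1\Theta+\pi_1^2b_{1,m_1}b_{1,m_2}b_{2,m_1}=0,\label{canc}\\
|b_{1,m_1}|,\ |b_{1,m_2}|,\ |b_{2,m_1}|,\ |\Theta|,\ |\partial_{I_{a_2}}\nu_2|\ge N'^{-C}.\notag
\end{gather}
\end{Lem}

\begin{proof}
Lemmas \ref{noe}(i) and \ref{twist} give $\Theta(0)=-(26+o(1))\epsilon\mathcal A_2N'^2$. By Lemma \ref{tree} and \eqref{up}, there is $\Lambda_0=N'^C\ge A^{-1}$ such that each of the four functions $b_{1,m_1},b_{1,m_2},b_{2,m_1},\Theta$ has modulus at most $\Lambda_0$, and at least $\Lambda_0^{-1}$ at the origin.

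Fix $t\in[1,2]$. Put $h=\lambda\mathsf h(1,t)$, and $I_m=\lambda A^2/N$ for the pump modes other than $a_1,a_2$. By \eqref{up}, $\nu_i$ differs from its linear part by $O(N^{14}(|I|+|h|)^2)$. By Lemma \ref{twist} and the contraction principle, the equations $\nu_1=\Delta$, $\nu_2=0$ determine $I_{a_1}$ and $I_{a_2}$. They are analytic functions of $(\lambda,\Delta)$ for $|\lambda|\le A^{-1}$ and $|\Delta|\le A$, and vanish at the origin. For real $\lambda\in[1,2]$ and $|\Delta|\le A^2$ we have
$$I_{a_i}=(1+o(1))\frac{h_i}{\epsilon a_i}>0,\qquad|\partial_{I_{a_2}}\nu_2|\asymp N .$$

Let $\Phi(\lambda)$ be the product of the four functions at $\Delta=0$. Then $|\Phi|\le\Lambda_0^4$ for $|\lambda|\le A^{-1}$, and $|\Phi(0)|\ge\Lambda_0^{-4}$. Since $\Lambda_0$ is at most a fixed power of $A^{-1}$, a Taylor polynomial of bounded degree approximates $\Phi$ on $[0,2]$ within $o(\Lambda_0^{-4})$. Remez's inequality gives $|\Phi(\lambda)|\ge c\Lambda_0^{-4}$ on half of $[1,2]$.

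For such $\lambda$, each of the four functions has modulus at least $c\Lambda_0^{-7}$. By Cauchy's estimate this remains true for $|\Delta|\le\Lambda_0^{-10}$. Moreover $\pi_1^2=O(A^{2r-6})\le\Lambda_0^{-30}$, because $p\gg C_1$. Hence the continuous map
$$\Delta\mapsto-\frac{\pi_1^2b_{1,m_1}b_{1,m_2}b_{2,m_1}}{4\Theta}$$
sends $[-\Lambda_0^{-10},\Lambda_0^{-10}]$ into itself. A fixed point gives \eqref{canc}. Integration over $t$ gives the bound on the measure.
\end{proof}

\subsection{The drifting solution}\label{drift}

Fix $h$ and $I^*$ as in Lemma \ref{tune}, and put $\Delta=\nu_1(I^*,h)$. In this subsection $\Lambda$ denotes quantities of the form $N^{Cp^2}$. There are finitely many of them, so $\Lambda\le\rho^{-1/10}$ once $C_1$ is large. We have $N'^C\le\Lambda$ and $\pi_i\ge\Lambda^{-1}$. By \eqref{canc}, also $|\Delta|\ge\Lambda^{-1}$.

{\bf The finite dimensional system.} Put $y_m=I_m-I_m^*$ for the pump modes, and $x_k=e^{\ii\hat\Omega_{m_k}(I^*,h)t}W_{m_k}$ for $k=1,3,4$. Multiply $W_{m_2}$ and $W_{m_5}$ by factors of modulus one to obtain $x_2$ and $x_5$ with
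$$W^{\ell_1}=\pi_1x_1^2\bar x_2,\qquad W^{\ell_2}=\pi_2\psi,\qquad\psi:=\bar x_1x_3^2x_4\bar x_5 .$$
The field $Y$ induces an autonomous reversible system for $(y,x)$. It is analytic and bounded by $\Lambda$ on a polydisc of radius $\Lambda^{-1}$.

Give $x$ weight one and $y$ weight two, and say that a field has weight $d$ if it raises weights by $d$. The part of weight at most zero is $\dot x_2=\ii\Delta x_2$. The harmonics $\ell_1$ and $\ell_2$ first appear at weights one and three. Harmonic zero appears only at even weights. From now on all coefficients are evaluated at $(I^*,h)$. With $\beta_k=\pi_1b_{1,m_k}$, the $x$ equations up to weight one are
$$\dot x_1=\tfrac\ii2\beta_1\bar x_1x_2,\qquad\dot x_2=\ii\Delta x_2-\tfrac\ii2\beta_2x_1^2,\qquad\dot x_3=\dot x_4=\dot x_5=0 .$$

Four Poincar\'e--Dulac steps remove all harmonics $\kappa_1\ell_1+\kappa_2\ell_2$ with $\kappa_1\ne0$ up to weight four. The divisors are $\kappa_1\Delta$, so the coefficients remain bounded by $\Lambda$. The first step substitutes
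$$x_1\mapsto x_1+\frac{\beta_1}{2\Delta}\bar x_1x_2,\qquad x_2\mapsto x_2+\frac{\beta_2}{2\Delta}x_1^2,$$
and changes $y$ by cubic terms. It creates in $\dot x_1$ the term $\ii\beta_1\beta_2|x_1|^2x_1/(4\Delta)$. The other new terms of weight two contain $x_2$. The terms of weight three and harmonic $\pm\ell_2$ are unchanged, since all terms of lower weight have harmonics in $\Z\ell_1$. At weight four only harmonic zero remains. We keep the names $(y,x)$ for the new variables.

{\bf The other modes.} Let $W'$ be the part of $W$ outside $\E$. We argue by continuity, under the assumptions
\begin{equation}\label{boot}
\begin{gathered}
\|W'\|\le\rho^4,\qquad|x_2|\le\rho^2,\qquad c\rho\le|x_k|\le2\rho\quad(k\ne2),\\
|y|\le\Lambda\rho^2,\qquad0\le t\le\Lambda\rho^{-3}.
\end{gathered}
\end{equation}
The two factors $\Lambda$ here are fixed first, from the size of the coefficients. Then $|W_{m_2}|\le\Lambda\rho^2$, and the remainder in \eqref{W} is $O(\rho^{10})$ by the choice of $R$.

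Consider the monomials of $Z$ with output outside $\E$. Those with no input outside $\E$ are $O(\Lambda\rho^8)$, by Lemma \ref{mel}(b). Those with exactly one such input are of three kinds. If the harmonic is zero, they do not change $\|W'\|$, by (R). If it is $\pm\ell_1$, they contain $W_{m_1}^2\bar W_{m_2}$ or its conjugate. Otherwise they have at least four small inputs, by (a), (c) and \eqref{deg}. Therefore
\begin{equation}\label{out}
\frac d{dt}\|W'\|\le\Lambda\big(\rho^8+\rho^4\|W'\|+\|W'\|^2\big)\le\Lambda\rho^8 .
\end{equation}
By (b) again, $W'$ perturbs the equations on $\E$ by $O(\Lambda\rho^8)$.

{\bf The drift.} Let $\tilde I_m=y_m$ for the pump modes and $\tilde I_{m_k}=|x_k|^2$. Put
$$E=\sum_{m\in\E}\partial_{I_m}\nu_2\,\tilde I_m+\frac{\beta_1\beta_2}{4\Delta}|x_1|^2 .$$
The terms of weight three satisfy $\bar x_k\dot x_k=\frac\ii2\pi_2b_{2,m_k}\bar\psi$ for $k=3,4$, and $\bar x_k\dot x_k=-\frac\ii2\pi_2b_{2,m_k}\psi$ for $k=1,5$. So their contribution to $\dot\psi$ is purely imaginary. Using (R) for the terms of weights two and four, we obtain
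\begin{gather*}
\frac{d\tilde I_m}{dt}=\pi_2b_{2,m}\im\psi+O(\Lambda\rho^7),\qquad\frac{d|x_2|}{dt}=O(\Lambda\rho^6),\\
\frac{d\re\psi}{dt}=E\im\psi+O(\Lambda\rho^9).
\end{gather*}
By \eqref{canc}, the leading term of $\dot E$ vanishes:
$$\dot E=\pi_2\Big(\Theta+\frac{\beta_1\beta_2b_{2,m_1}}{4\Delta}\Big)\im\psi+O(\Lambda\rho^7)=O(\Lambda\rho^7).$$

Take initially
$$W'=0,\qquad x_2=0,\qquad|x_3|=\rho,\qquad|x_1|=|x_4|=|x_5|=3^{-p}\rho .$$
Choose the phases so that $\re\psi=0$ and $b_{2,m_5}\im\psi>0$. Choose $y_{a_2}=O(\Lambda\rho^2)$ so that $E=0$, and set the other $y_m$ equal to zero.

While \eqref{boot} holds, integration gives
$$\|W'\|\le\Lambda\rho^5,\qquad|x_2|\le\Lambda\rho^3,\qquad|E|\le\Lambda\rho^4,\qquad|\re\psi|\le\Lambda\rho^6 .$$
Since $|\psi|\ge c\rho^5$, the quantity $\im\psi$ keeps its sign and has modulus at least $c\rho^5$. Thus $\tilde I$ moves along the line of direction $(b_{2,m})$, up to an error $O(\Lambda\rho^4)$, and $|x_5|^2$ increases at rate at least $\Lambda^{-1}\rho^5$.

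By Lemma \ref{noe}(ii), the increments of $|x_1|^2,|x_3|^2,|x_4|^2,|x_5|^2$ are asymptotically proportional to $m_1/N',-4,1,3$. Hence \eqref{boot} persists until $|x_5|^2=\rho^2/2$, at which time $|x_3|^2=(\frac13+o(1))\rho^2+O(3^{-2p}\rho^2)$. This happens at a time $T\le\Lambda\rho^{-3}\le\rho^{-4}$.

{\bf Return to $H^p$.} Put $\delta=1.1\,(2N')^p\rho\asymp N^{-p/2}$. The pump modes have $H^p$ norm $O(N^pA)=o(\delta)$. Let $W_\E=W-W'$. By Lemma \ref{tame}(ii), $\|\mathcal U(W_\E,h)-W_\E\|_p=o(\delta)$ on $[0,T]$. Also $\|\mathcal U(W,h)-\mathcal U(W_\E,h)\|=O(\rho^4)$. Therefore
\begin{equation}\label{grow}
\begin{gathered}
d_p(u(0),\mathcal T)<\delta,\\
d_p(u(T),\mathcal T)\ge\jp{\hat m_5}^p|z_{m_5}(T)|\ge0.7\,(3N')^p\rho>\tfrac12\left(\tfrac32\right)^p\delta .
\end{gathered}
\end{equation}
Finally, $T\le\rho^{-4}<\delta^{-C_*p}$ with $C_*=9C_1$.

\subsection{Measure estimate}\label{concl}

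For a pair $\mathfrak f\in\mathcal F_N$, let $\mathcal G_{\mathfrak f}$ be the set of $\xi\in\Pi$ with the following two properties. First, $|D(\ell_i)|<5\mathsf h$ at $\xi$, for $i=1,2$. Second, some solution staying in a fixed small $\mathcal W$-neighbourhood of $\mathcal T$ satisfies the strict inequalities of Theorem \ref{inst}, with the above $\delta$. This set is open in $\Pi$, by continuous dependence. Put $\varkappa=(N\mathsf h)^2=N^{4-8p}$.

Let $\mathcal C\subset\Pi$ have positive measure and depend on finitely many coordinates. By Lemmas \ref{mel} and \ref{tree}, the good $\xi'$ have conditional probability at least $c$ on $\mathcal C$, for large $N$. Here $c$ does not depend on $\mathcal C$. By Lemma \ref{tune}, \eqref{grow} and Fubini's theorem,
$$\Meas(\mathcal G_{\mathfrak f}\cap\mathcal C)\ge c\varkappa\Meas\mathcal C .$$

Two different pairs in $\mathcal F_N$ differ in both members. So each of their four resonance vectors has a low mode which does not occur in the other three. Varying the corresponding parameters and using \eqref{fr}, we get
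\begin{gather*}
\Meas(\mathcal G_{\mathfrak f}\cap\mathcal C)=O(\varkappa)\Meas\mathcal C,\\
\Meas(\mathcal G_{\mathfrak f}\cap\mathcal G_{\mathfrak f'}\cap\mathcal C)=O(\varkappa^2)\Meas\mathcal C\qquad(\mathfrak f\ne\mathfrak f').
\end{gather*}
Since $\varkappa\,\#\mathcal F_N\ge1$, the Cauchy--Schwarz inequality shows that $\mathcal G_N=\bigcup_{\mathfrak f}\mathcal G_{\mathfrak f}$ satisfies $\Meas(\mathcal G_N\cap\mathcal C)\ge c\Meas\mathcal C$ for large $N$.

The same inequality holds for $\mathcal G=\limsup\mathcal G_N$. By approximation it then holds for every measurable $\mathcal C$. Taking $\mathcal C=\Pi\setminus\mathcal G$ gives $\Meas\mathcal G=1$. This proves Theorem \ref{inst}. \qed

\section{Some technical lemmata}\label{s6}

Let $X$ be an analytic map on $D(s,\varrho)$ that commutes with translations. Its variable and its values may lie in $\mathcal W$ or in the space of the $w$'s, and there may be no angles. View its homogeneous part $X_d$, $d\ge1$, as a symmetric $d$-linear map. Let $\tn{X_d}_s$ be the least constant such that every coefficient $\mathsf x$, with Fourier index $k$, inputs $m_1,\dots,m_d$ and output $m$, satisfies
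$$\jp m|\mathsf x|\le\tn{X_d}_s\,e^{-s|k|}\jp{m_1}\cdots\jp{m_d}.$$
Discarding monomials does not increase this norm.

\begin{Lem}\label{tame}
(i) We have $\tn{X_d}_s\le(e/\varrho)^d\sup\|X\|$. Conversely,
$$\|X_d(\theta,w)\|\le C\sigma^{-n}\tn{X_d}_s\|w\|^d\qquad\text{for }|\im\theta|\le s-\sigma .$$

(ii) For real $\theta$ and $p\ge1$,
$$\|X_d(\theta,w)\|_p\le C_{p,s}\,d^p\,\tn{X_d}_s\|w\|_p\|w\|^{d-1},$$
and the corresponding multilinear estimate holds.

(iii) Let $0\le\beta<p-3/2$. Suppose that every monomial of $X_d$ satisfies $\jp k^\tau\mathsf P'\ge L$, where $\mathsf P'$ is the product of the weights of all inputs except the largest. Then $\|X_d(\theta,w)\|_p\le CL^{-\beta}\tn{X_d}_s\|w\|_p^d$ for real $\theta$.
\end{Lem}

\begin{proof}
The first bound in (i) follows from Cauchy's estimate and polarization, evaluated on basis vectors. By translation invariance, $k$ and the inputs determine the momentum of the output. So there are $O(1)$ possible outputs, and summation gives the second bound.

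Let $m_1$ be the largest input. Translation invariance also gives $\jp m\le Cd\jp k\jp{m_1}$. Hence
$$\jp m^p|\mathsf x|\le\tn{X_d}_s(Cd\jp k)^{p-1}e^{-s|k|}\jp{m_1}^p\prod_{a\ge2}\jp{m_a}.$$
Young's inequality $\ell^2*\ell^1\subset\ell^2$ gives (ii). For (iii), multiply the right side by $(\jp k^\tau\mathsf P'/L)^\beta\ge1$, and use $\sum\jp m^{1+\beta}|w_m|\le C\|w\|_p$.
\end{proof}

\begin{Lem}\label{gen}
Let $r\ge20$ be even, and let $\sigma$ and $V$ be as in Section \ref{s5}. There are rational points $v,v'\in V\cap(1,1.1)^{r-1}$, with $v_2'=v_1$, that have the following properties.
\begin{itemize}
\item[(G1)] For every part $S$ of $\sigma$ with $2\le|S|\le r-2$, we have $\sum S_av_a^2\ne\pm(\sum S_av_a)^2$, and likewise for $v'$.
\item[(G2)] Every linear relation between the coordinates of $v$ and $v'$, with integer coefficients bounded by $4$, follows from $\sigma\cdot v=\sigma\cdot v'=v_2'-v_1=0$.
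\end{itemize}
Let $q$ be a common denominator and $N=qH^2$, with $H$ a large integer. Then $V$ contains at least $cN^{(r-6)/4}$ integer points $Nv+O(N^{3/4})$ whose first two coordinates are $Nv_1$ and $Nv_2$. The same holds for $v'$.
\end{Lem}

\begin{proof}
Fix positions $a_\pm>2$ with $\sigma_{a_\pm}=\pm1$. The set $V$ is an irreducible quadric spanning the hyperplane $\sigma\cdot v=0$. Solving for $v_{a_+}$ and $v_{a_-}$ parametrizes it rationally. It is invariant under the maps $v_a\mapsto\alpha v_a+\beta$.

Hence the pairs with $v_2'=v_1$ form an irreducible, rationally parametrized variety. It meets the open cube, and it spans the linear space defined by the three relations in (G2). It suffices to show that none of the finitely many polynomials in (G1) and (G2) vanishes identically on it. For (G2) this is now clear.

Condition (G1) is unchanged when $S$ is replaced by $\sigma-S$. So we may assume that $S$ vanishes at three positions where $\sigma_a=\pm1$. If $\sum S_av_a^2\mp(\sum S_av_a)^2$ vanished on $V$, it would be a multiple of $\sum\sigma_av_a^2$ on the hyperplane. Testing on vectors supported at these three positions shows that the multiple is zero. But the form is not zero on the hyperplane, since $|S|\ge2$ and the coordinates in the support of $S$ are free there. This proves the existence of $v$ and $v'$.

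Put $d=q(v_{a_+}-v_{a_-})$, a nonzero integer. For the $r-5$ positions $a\notin\{1,2,a_\pm\}$, choose integers $|t_a|\le\sqrt H$ with $\sum\sigma_at_a=0$. Add $2Hd\,t_a$ to $Nv_a$ at these positions, and add
$$-2\sum\sigma_a(Hqv_at_a+d\,t_a^2)$$
to both $Nv_{a_+}$ and $Nv_{a_-}$. Both equations of $V$ remain satisfied, and all changes are $O(H^{3/2})$. The number of choices is at least $cH^{(r-6)/2}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Arn} V.~I. Arnold. Instability of dynamical systems with many degrees of freedom. {\em Dokl. Akad. Nauk SSSR}, 156:9--12, 1964.

\bibitem{BG} D. Bambusi and B. Gr\'ebert. Birkhoff normal form for partial differential equations with tame modulus. {\em Duke Math. J.}, 135:507--567, 2006.

\bibitem{BeG} J. Bernier and B. Gr\'ebert. Birkhoff normal forms for Hamiltonian PDEs in their energy space. arXiv:2102.09852.

\bibitem{BMP} L. Biasco, J.~E. Massetti and M. Procesi. An abstract Birkhoff normal form theorem and exponential type stability of the 1d NLS. {\em Comm. Math. Phys.}, 375:2089--2153, 2020.

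\bibitem{BK} A. Bounemoura and V. Kaloshin. Generic diffusion for a class of non-convex Hamiltonians with two degrees of freedom. arXiv:1304.3050.

\bibitem{Bou} J. Bourgain. Construction of approximative and almost periodic solutions of perturbed linear Schr\"odinger and wave equations. {\em Geom. Funct. Anal.}, 6:201--230, 1996.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright. Multidimensional van der Corput and sublevel set estimates. {\em J. Amer. Math. Soc.}, 12:981--1015, 1999.

\bibitem{CK} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao. Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. {\em Invent. Math.}, 181:39--113, 2010.

\bibitem{CLY} H. Cong, J. Liu and X. Yuan. Stability of KAM tori for nonlinear Schr\"odinger equation. {\em Mem. Amer. Math. Soc.}, 239(1134), 2016.

\bibitem{FGL} E. Faou, L. Gauckler and C. Lubich. Sobolev stability of plane wave solutions to the cubic nonlinear Schr\"odinger equation on a torus. arXiv:1109.2407.

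\bibitem{FG} E. Faou and B. Gr\'ebert. Quasi-invariant modified Sobolev norms for semi linear reversible PDEs. {\em Nonlinearity}, 23:429--443, 2010.

\bibitem{Fay} B. Fayad. Lyapunov unstable elliptic equilibria. arXiv:1809.09059.

\bibitem{Giu} F. Giuliani. Transfers of energy through fast diffusion channels in some resonant PDEs on the circle. arXiv:2009.04228.

\bibitem{HO} N. Hayashi and T. Ozawa. On the derivative nonlinear Schr\"odinger equation. {\em Phys. D}, 55:14--36, 1992.

\bibitem{Her} S. Herr. On the Cauchy problem for the derivative nonlinear Schr\"odinger equation with periodic boundary condition. {\em Int. Math. Res. Not.}, 2006.

\bibitem{HXY} S. Hu, H. Xue and X. Yuan. Long time stability for KAM tori of the derivative nonlinear Schr\"odinger equation. arXiv:2401.11639.

\bibitem{Kol} A.~N. Kolmogorov. On conservation of conditionally periodic motions for a small change in Hamilton's function. {\em Dokl. Akad. Nauk SSSR}, 98:527--530, 1954.

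\bibitem{K} S.~B. Kuksin. {\em Nearly integrable infinite-dimensional Hamiltonian systems}. Lecture Notes in Math. 1556, Springer, 1993.

\bibitem{LY11} J. Liu and X. Yuan. A KAM theorem for Hamiltonian partial differential equations with unbounded perturbations. {\em Comm. Math. Phys.}, 307:629--673, 2011.

\bibitem{LY14} J. Liu and X. Yuan. KAM for the derivative nonlinear Schr\"odinger equation with periodic boundary conditions. {\em J. Differential Equations}, 256:1627--1652, 2014.

\bibitem{Neh} N.~N. Nekhoroshev. An exponential estimate of the time of stability of nearly integrable Hamiltonian systems. {\em Uspehi Mat. Nauk}, 32(6):5--66, 1977.

\bibitem{P} J. P\"oschel. A KAM-theorem for some nonlinear partial differential equations. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 23:119--148, 1996.

\bibitem{Sha} J. Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. {\em Comm. Pure Appl. Math.}, 38:685--696, 1985.

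\bibitem{W} C.~E. Wayne. Periodic and quasi-periodic solutions of nonlinear wave equations via KAM theory. {\em Comm. Math. Phys.}, 127:479--528, 1990.

\bibitem{WY} Y. Wu and X. Yuan. On the construction of almost periodic solutions for the derivative nonlinear Schr\"odinger equation. arXiv:2604.23202.

\bibitem{YL} B. Yu and Y. Li. Effective stability and sharp logarithmic time scales for Hamiltonian PDEs on the circle. arXiv:2610.29307.

\bibitem{YZ} X. Yuan and J. Zhang. Long time stability of Hamiltonian partial differential equations. {\em SIAM J. Math. Anal.}, 46:3176--3222, 2014.

\end{thebibliography}
\end{document}
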